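# Closed-Form Dependence of Sidewall Oxide Loss on Trench Depth, Sidewall Angle, and Oxide Thickness in Transmon Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blind materials study by Murthy *et al.* linked the spread in transmon lifetimes to trench depth, sidewall angle, and oxide thickness through measured trends and simulations of one layout. We derive a single law for the effect of all three on the energy participation of the sidewall oxide. To leading order in the inverse substrate permittivity, the participation is $\chi\ell\Phi$. Here $\chi$ depends only on the layout, $\ell$ is an explicit length fixed by the edge cross-section, and $\Phi\le 1/4$. We prove two-sided bounds on $\Phi$ that cover every trench without an overhang. For vertical walls and depths of at least two oxide thicknesses, they fix $\Phi$ to $\pm5\%$. We also prove that a vertical trench flush with the oxide is the unique optimum at a given depth, and that sloping its wall weakens the power law with which depth suppresses loss. An undercut of one oxide width removes the leading term. A further upper bound holds in three dimensions at the physical permittivities.

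---

Two-level systems in native oxides limit the lifetime of many superconducting qubits. An oxide with energy participation ratio $p$ contributes $p\tan\delta$ to $1/Q$. Capping the metal protects its top surface [1] but leaves the sidewall to oxidize, and the sidewall can hold most of the metal–air participation [2]. In a study of 22 transmons, Murthy *et al.* [3] found that $Q$ varies by up to a factor of two across a chip and trends with trench depth, sidewall angle, and oxide thickness. The depth dependence was strong below 20 nm and undetectable above 70 nm.

Later simulations have located the sensitive region. Lunin *et al.* [4] found a field enhancement where the oxide meets the substrate. Gimbutas *et al.* [5], consistent with Lahtinen and Möttönen [6], found that the usual scaling with oxide permittivity fails for the sidewall. Bahrami *et al.* [7] found that the metal–air participation is smallest at an undercut equal to the oxide thickness, and 3.5 times larger with a 20 nm substrate ledge. Analytical treatments have not resolved this region. Wenner *et al.* [8] and Martinis [9] use thin-layer formulas, and Murray [10] maps a trenched substrate conformally to a flat one to estimate the participation of interface layers. Yaker and Dirnegger [11] reduce the layout dependence to one capacitance derivative, but they calibrate each edge profile numerically and exclude the last 3 nm at each corner.

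Here we treat that region analytically, keeping the thickness and permittivity of the oxide finite. To our knowledge, this gives the first closed-form law for it with proven bounds, and the first optimality theorem for the trench profile. The tools are standard: conformal mapping, the layout factor of Ref. [11], and the spectral method of Bergman and Milton [12]. We report no new measurements or simulations.

## Structure of the Study

### Edge Geometry

A film of thickness $t$ lies on an isotropic substrate of relative permittivity $\varepsilon$. Its sidewall leans back from the vertical by $\alpha\in[0,\pi/2)$ and carries an oxide of thickness $h$ and relative permittivity $\kappa$. We write $\rho=\kappa/\varepsilon$. The oxide rests on the substrate along a strip of width $a=h/\cos\alpha$, which we call the *contact*.

In a cross-section, let $Z=X+iY$, with $X$ pointing toward the metal and $Y$ into the substrate $D$. The contact is $\Gamma=(0,a)$, and metal covers $X>a$.

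The exposed substrate surface $\Sigma$ starts at $Z=0$. We call it *admissible* if it is polygonal, never rises above the original surface, has no overhang or zero-width feature, and ends in a horizontal floor. Vertical walls, slopes, ledges, and microtrenches are all allowed. A trench is *flush* if its wall starts at $Z=0$.

### Electrostatic Model

We make two approximations.

1. **Separation of scales.** The edge features are much smaller than the lateral dimensions of the circuit, as in Refs. [9, 11, 13]. Also $h\ll t$, so the oxide is treated as a half-infinite strip $O$. The circuit then enters only through the amplitude $K$ of the potential $u\simeq K\,\mathrm{Im}\sqrt Z$ far from the edge.
2. **High contrast.** We keep the leading term $p_0$ of $p$ in powers of $1/\varepsilon$ at fixed $\rho$. Section S1 shows that $p=p_0+O(1/\varepsilon)$ for any fixed device.

In this model $u$ is harmonic in $D$ and $O$, vanishes on the metal, and has zero normal derivative on surfaces facing vacuum. Across $\Gamma$, $u$ is continuous and $\partial_Yu|_D=\rho\,\partial_Yu|_O$.

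Thus $p_0$ counts flux that enters the oxide from the substrate. Thin-layer formulas for the metal–air interface count flux that arrives from the vacuum.

The layout factor is

$$\chi=\frac{\pi}{4}\,\frac{\oint K^2\,dl}{\int_{\rm substrate}|\nabla u|^2\,dV}.\tag{1}$$

It equals the derivative of $\ln C$, where $C$ is the mode capacitance, with respect to an outward shift of the metal edges. A typical transmon has $\chi\approx0.02\ \mu\text{m}^{-1}$ [11].

### Conformal Contact Length

Let $Z=F(s)$ map the upper half-plane onto $D$, with $F(0)=0$ and $F(s)/s\to1$ at infinity. The Schwarz–Christoffel formula gives

$$F'(s)=\exp\int_0^\infty\frac{\beta(\tau)\,d\tau}{s+\tau},\qquad|\beta|\le\tfrac12,\tag{2}$$

where $\pi\beta(\tau)$ is the angle at which $\Sigma$ descends at the point $F(-\tau)$. The floor lies at depth $d=\pi\int\beta\,d\tau$. We define the *conformal contact length* $\ell$ by

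$$F(\ell)=a.\tag{3}$$

Without a trench, $\ell=a$.

## Results

We first state the general law and then apply it to each feature identified in Ref. [3]. Proofs are given in the Supplementary Methods.

### Findings

**Theorem 1.** *For every admissible edge and every $\rho>0$,*

$$p_0=\chi\,\ell\,\Phi,\qquad\frac{1}{\rho M_++2+M_-/\rho}\le\Phi\le\frac14.\tag{4}$$

*If $\rho\ge M_-$, then also*

$$\Phi\le\frac{\rho M_-}{(\rho+M_-)^2}.\tag{5}$$

*With $T=(1+\sin\alpha)/\cos\alpha$, the constants may be taken as follows.*

| Profile | $M_+$ | $M_-$ |
|---|---|---|
| Any admissible profile | 1.50 | $1.07\,T$ |
| No trench | 1.07 | $1.07\,T$ |
| Flush vertical trench | 1.50 | $0.692\,T\,\pi a^2/(8d\ell)$ |

With $\varepsilon=10$, the commonly used values $\kappa=10$ and $\kappa=33$ [4, 5] give $\rho=1$ and $\rho=3.3$. Over that range and for $\alpha\le30^\circ$, every admissible edge has $0.13\le\Phi\le0.25$. The length $\ell$ varies far more than this, so it carries most of the dependence on geometry (Table 1).

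**Table 1.** Bounds from Theorem 1 for $h=5$ nm. The angle $\gamma$ is the tilt of the trench wall from the vertical, and $b$ is the width of the ledge between the oxide and that wall. All lengths, including $p_0/\chi$, are in nm.

| $d$ | $\alpha$ | $\gamma$ | $b$ | $\ell$ | $p_0/\chi$, $\rho=1$ | $p_0/\chi$, $\rho=3.3$ |
|---|---|---|---|---|---|---|
| 0 | 0 | – | – | 5 | 1.20–1.25 | 0.85–0.93 |
| 10 | 0 | 0 | 0 | 0.936 | 0.221–0.229 | 0.130–0.139 |
| 20 | 0 | 0 | 0 | 0.485 | 0.115–0.118 | 0.067–0.071 |
| 70 | 0 | 0 | 0 | 0.140 | 0.0334–0.0339 | 0.0195–0.0201 |
| 70 | 30° | 0 | 0 | 0.187 | 0.0397–0.0467 | 0.0255–0.0366 |
| 70 | 30° | 30° | 0 | 0.921 | 0.172–0.231 | 0.122–0.213 |
| 70 | 0 | 0 | 20 | 1.21 | 0.265–0.303 | 0.166–0.225 |

### Relationship between Trench Depth and Participation

For a flush vertical trench, $\beta=1/2$ on $(0,c)$, where $c=2d/\pi$. Equation (3) becomes

$$a=\sqrt{\ell(\ell+c)}+c\,\operatorname{arsinh}\sqrt{\ell/c}.\tag{6}$$

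Since $F'\ge\sqrt{c/s}$, we have $\ell\le\pi a^2/(8d)$. This is accurate to 5% once $d\ge2a$.

For $\alpha=0$ and $d\ge2h$, we may therefore take $M_-=0.73$. The bound (5) exceeds the lower bound in (4) by a factor of at most $M_+M_-<1.10$. Hence $\Phi$ is fixed to $\pm5\%$ for all $\rho\ge0.73$, and

$$p_0\simeq\frac{\pi}{8}\,\Phi\,\chi\,\frac{h^2}{d}.\tag{7}$$

For a 5 nm oxide, $\ell$ has fallen by 90% at $d=20$ nm and by 97% at $d=70$ nm. A small error in etch depth changes $\ell$ about 40 times more at 10 nm than at 70 nm. These scales match the two regimes seen in Ref. [3]. They are set by the oxide thickness, since the film thickness does not enter Eq. (6).

The benefit of etching holds for all shapes.

**Theorem 2.** *Fix $\chi$, $h$, $\alpha$, and $\rho$. If two admissible substrates satisfy $D_1\subsetneq D_2$, then $p_0(D_1)<p_0(D_2)$. In particular, among admissible profiles nowhere deeper than $d$, the flush vertical trench of depth $d$ is the unique minimizer.*

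### Sidewall Geometry

The tilt of the metal and the tilt of the trench wall act differently. Tilting the metal widens the contact, so $\ell\propto\sec^2\alpha$ in a deep vertical trench. In Table 1, a 30° tilt raises $p_0$ by at least 17%.

Tilting the trench wall adds substrate, so it always raises $p_0$ by Theorem 2. For a flush straight wall, $\beta=\frac12-\gamma/\pi$ on $(0,c)$ with $c=d/(\pi\beta)$, and $a=\int_0^\ell(1+c/s)^\beta ds$. For $d\gg a$ this gives

$$\ell\simeq(1-\beta)\,a\left[\frac{\pi\beta(1-\beta)\,a}{d}\right]^{n},\qquad n=\frac{\pi-2\gamma}{\pi+2\gamma}.\tag{8}$$

The slope therefore changes the exponent. At $\gamma=30^\circ$, $p_0$ falls only as $d^{-1/2}$. In Table 1, tilting both walls by 30° raises $p_0$ more than fivefold, and a 70 nm trench then has about the same $\ell$ as a vertical one 10 nm deep.

Ledges and undercuts follow from the same map. Let $L(a)$ be the solution $\ell$ of Eq. (6). A ledge of width $b$ gives

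$$\ell=L(a+b)-L(b)\simeq\frac{\pi a(a+2b)}{8d}\qquad(d\gg a+b).\tag{9}$$

If the vertical trench wall is instead recessed by $x<a$ beneath the oxide, then

$$p_0\le\frac{\chi}{4}\,L(a-x)\le\frac{\pi\chi(a-x)^2}{32\,d}.\tag{10}$$

For $x\ge a$ there is no contact, so $p_0=0$ and $p=O(\varepsilon^{-2})$. Equations (9) and (10) give a mechanism for the ledge penalty and the undercut scale found in Ref. [7].

### Oxide Thickness and Permittivity

Multiplying all edge lengths by $\lambda$ at fixed $K$ multiplies the oxide energy by $\lambda$. For a flush straight wall with $d>0$ and $\lambda>1$, Theorem 2 then gives

$$p_0(\lambda h,d)=\lambda\,p_0(h,d/\lambda)>\lambda\,p_0(h,d).\tag{11}$$

Thus $p_0$ grows faster than linearly with oxide thickness. In a deep trench it scales as $h^{1+n}$.

The dependence on permittivity is weak. For an untrenched vertical sidewall, raising $\rho$ from 1 to 3.3 lowers $p_0$ by a factor between 1.3 and 1.5. The customary rule $p\propto1/\kappa$ would give 3.3. The weak dependence agrees with the behavior reported in Ref. [5].

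### Capacitance as a Proxy

The upper bound in Eq. (4) has a counterpart that needs neither approximation.

**Theorem 3.** *Consider any three-dimensional device and any oxide region with $\kappa>1$. Let $C_{\rm met}$ and $C_{\rm vac}$ be the mode capacitances when that region is replaced by metal and by vacuum. Then*

$$p\le\frac{\kappa}{4(\kappa-1)}\,\frac{C_{\rm met}-C_{\rm vac}}{C}.\tag{12}$$

For an untrenched capped film, the two replacements differ by a shift $a$ of the sidewall. To first order in that shift, Eq. (12) gives $p\le\kappa\chi a/[4(\kappa-1)]$. Restoring the vacuum therefore raises the ceiling $\chi a/4$ by only about 11% for $\kappa=10$ and 3% for $\kappa=33$.

### Effects Left Undetermined

*Vacuum corrections.* The intervals in Table 1 bound $p_0$. We have not bounded the constant in $p-p_0=O(1/\varepsilon)$, and the relative correction is not uniform in $d/h$.

Two effects indicate its size. First, at $\varepsilon=10$ the potential at the foot of a bare vertical sidewall varies as $r^{0.53}$ without a trench and $r^{0.86}$ with one (Section S1). The limiting exponents are $1/2$ and $1$, so we expect corrections of tens of percent. Second, in deep vertical trenches $p_0$ falls below the ordinary thin-layer contribution, which then sets the total.

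*Top oxide.* The top-surface oxide does not contribute to $p_0$. Our law therefore does not explain Chip 2 of Ref. [3], where $Q$ followed the top oxide thickness and not the trench depth.

*Sidewall oxide thickness.* Reference [3] resolved no trend with this thickness, whereas Eq. (11) predicts one if the other dimensions are fixed. A direct test requires measuring the contact and ledge widths on each qubit.

## Discussion

A rough comparison with published simulations is possible. The thin-layer estimate for the top oxide is $p_{\rm top}=\chi h\mathcal L/[\pi\kappa(1+\varepsilon)]$, where $\mathcal L$ is a logarithm of order 10 [11]. For $\kappa=\varepsilon=10$ and $h=3$ nm, Theorem 1 gives $p_0/p_{\rm top}\approx85/\mathcal L$ without a trench and about $1/\mathcal L$ at $d=100$ nm. Gimbutas *et al.* [5] find that the sidewall exceeds the top by an order of magnitude without a trench, and that this excess is gone by about 100 nm. We regard the agreement as a check on magnitude only.

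The results suggest three priorities for fabrication: (1) avoid a ledge, (2) keep the trench wall vertical just below the metal, and (3) recess that wall by about one oxide width. The third matters most on sapphire, where Ref. [3] reached depths of only 15–20 nm. By Eq. (10), a 4 nm undercut beneath a 5 nm oxide at $d=20$ nm gives $p_0/\chi\le0.005$ nm. This is about a quarter of the value for a flush 70 nm trench, or less. A complete undercut also removes the leading-order sensitivity to all three features.

In summary, trench depth, sidewall angle, and oxide thickness control the leading sidewall loss mainly through one length. That length can be computed from a single cross-sectional micrograph, so a future blind study could test $1/Q$ against the one variable $\chi\ell$.

## Supplementary Methods

### S1. The High-Contrast Expansion

Consider a bounded device with Lipschitz material regions, and set $\eta=1/\varepsilon$. Up to a constant factor, its energy is

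$$\int_{\rm sub}|\nabla u|^2+\rho\int_{\rm ox}|\nabla u|^2+\eta\int_{\rm vac}|\nabla u|^2.$$

First minimize the last term for a given potential in the solid. By the Sobolev extension theorem, the result is a bounded quadratic functional of that potential. By the Poincaré inequality, the first two terms are coercive on variations that vanish on the metal.

The minimizer is therefore a Neumann series in $\eta$ that converges for small $\eta$. Its first term has no flux into the vacuum. Hence $p=p_0+O(\eta)$.

If an oxide layer touches only vacuum and one conductor, the first term is constant in it. Its field is then $O(\eta)$, and its participation is $O(\eta^2)$.

At a bare metal corner with vacuum angle $\theta_v$ and substrate angle $\theta_s$, separation of variables gives $u\sim r^\nu$ with $\cot\nu\theta_v+\varepsilon\cot\nu\theta_s=0$. For $(\theta_v,\theta_s)=(\pi/2,\pi)$ this gives $\cos\pi\nu=-1/(1+\varepsilon)$. For $(\pi,\pi/2)$ it gives $\cos\pi\nu=-\varepsilon/(1+\varepsilon)$. These are the exponents quoted in the text.

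### S2. Proof of Theorem 1: Spectral Formula

For a function $\varphi$ on $\Gamma$, let $\langle\varphi,\Lambda_s\varphi\rangle$ be the least value of $\int_D|\nabla v|^2$ over functions $v$ that equal $\varphi$ on $\Gamma$ and vanish on the metal. Define $\Lambda_o$ in the same way on $O$.

By the trace theorem for polygons [14], both forms are equivalent to the squared $H^{1/2}$ norm of $\varphi$ extended by zero past $X=a$. So $A=\Lambda_s^{-1}\Lambda_o$ is bounded, positive, and invertible. It is self-adjoint in the inner product $\langle\cdot,\Lambda_s\cdot\rangle$.

The substrate potentials for a grounded contact and an insulated contact are

$$u_D=K\,\mathrm{Im}\sqrt s,\qquad u_N=K\,\mathrm{Im}\sqrt{s-\ell}.$$

Their difference has finite energy, vanishes on the metal, and has no flux through $\Sigma$. Its value and outward normal derivative on $\Gamma$ are

$$\varphi_0=K\sqrt{\ell-s},\qquad g=\partial_Yu_D=K\,\frac{d\sqrt s}{dX}.$$

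Thus $\Lambda_s\varphi_0=g$, and

$$\langle\varphi_0,\Lambda_s\varphi_0\rangle=\frac{K^2}{2}\int_0^\ell\sqrt{\frac{\ell-s}{s}}\,ds=\frac{\pi K^2\ell}{4}.\tag{S1}$$

This is Irwin's crack-closure integral, as used in Ref. [11], evaluated in the conformal coordinate.

Let $\varphi$ be the actual potential on $\Gamma$. Flux continuity reads $g-\Lambda_s\varphi=\rho\Lambda_o\varphi$, so $\varphi=(1+\rho A)^{-1}\varphi_0$. Let $\mathbb E$ denote the average over the normalized spectral measure of $A$ in the vector $\varphi_0$, with spectral variable $m>0$. Then

$$\rho\int_O|\nabla u|^2=\frac{\pi K^2\ell}{4}\,\Phi,\qquad\Phi=\mathbb E\,\frac{\rho m}{(1+\rho m)^2}.\tag{S2}$$

Integrating along the edges and using Eq. (1) gives $p_0=\chi\ell\Phi$. The integrand is at most $1/4$. The argument so far also applies when only part of the oxide base touches the substrate, which proves Eq. (10).

Define the moments

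$$m_+=\mathbb E\,m=\frac{\langle\varphi_0,\Lambda_o\varphi_0\rangle}{\pi K^2\ell/4},\qquad m_-=\mathbb E\,m^{-1}=\frac{\langle g,\Lambda_o^{-1}g\rangle}{\pi K^2\ell/4},$$

and suppose $m_\pm\le M_\pm$. The integrand in Eq. (S2) equals $1/[\rho m+2+1/(\rho m)]$, so Jensen's inequality gives the lower bound in Eq. (4).

Next put $y=\rho m/(1+\rho m)$, which is convex in $1/m$. Then

$$\mathbb Ey\ge\frac{\rho}{\rho+M_-},\qquad\Phi=\mathbb E[y(1-y)]\le\mathbb Ey\,(1-\mathbb Ey).$$

If $\rho\ge M_-$, the first bound is at least $1/2$. Since $y(1-y)$ decreases beyond $1/2$, Eq. (5) follows.

### S3. Proof of Theorem 1: The Constants

**Reduction to one functional.** First take $\alpha=0$, and scale so that $a=1$. The operator $\Lambda_o$ has eigenfunctions $\sqrt2\cos k_jX$ and eigenvalues $k_j=j\pi/2$ for odd $j\ge1$. For a function $P$ with $P(0)=0$, set

$$\mathcal Q[P]=\sum_j2k_j\Big(\int_0^1P\sin k_jX\,dX\Big)^2=\sum_j\frac2{k_j}\Big(\int_0^1P'\cos k_jX\,dX\Big)^2.$$

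Let $S(X)=\sqrt{s(X)/\ell}$ and $R(X)=\sqrt{1-S(1-X)^2}$. Expanding $g$ and $\varphi_0$ in the eigenfunctions gives

$$m_-=\frac4\pi\mathcal Q[S],\qquad m_+=\frac4\pi\mathcal Q[R].$$

**Lemma.** *If $P_1\le P_2$ are continuous, concave, nondecreasing, and zero at $0$, then $\mathcal Q[P_1]\le\mathcal Q[P_2]$.*

*Proof.* Write $\mathcal Q[P]=\langle P,BP\rangle$, where $B\sin k_jX=k_j\sin k_jX$. Reflect $P$ evenly about $X=1$. The result is concave on $(0,2)$, so it is superharmonic on the half-strip $0<X<2$, $\zeta>0$.

The function $e^{-\zeta B}P$ is bounded and harmonic there, with the same boundary values. Hence $B_\zeta P:=(P-e^{-\zeta B}P)/\zeta\ge0$. It follows that

$$\langle P_2,B_\zeta P_2\rangle-\langle P_1,B_\zeta P_1\rangle=\langle P_2-P_1,B_\zeta(P_1+P_2)\rangle\ge0.$$

Let $\zeta\to0$ and use monotone convergence in the series. ∎

**Shape of $S$ and $R$.** The map $F$ sends the upper half-plane into itself and is real and analytic on $s>0$. Its Nevanlinna representation therefore has a positive measure $\omega$ supported on $\tau\le0$. This gives $F''(s)=2\int d\omega(\tau)/(\tau-s)^3\le0$ for $s>0$. So $s(X)$ is convex. Consequently $S\le\sqrt X$, and $R$ is concave.

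Since $\beta\le1/2$, Eq. (2) also gives

$$\frac{d}{ds}\ln\big(\sqrt s\,F'\big)=\frac1{2s}-\int_0^\infty\frac{\beta\,d\tau}{(s+\tau)^2}\ge0.$$

So $X=F(\ell S^2)$ is convex in $S$. Consequently $S$ is concave, $S\ge X$, and $R\le\sqrt{1-(1-X)^2}$.

The lemma now yields

$$m_-\le\frac{16}{\pi^2}\sum_j\frac{\mathsf C(\sqrt j)^2}{j^2},\qquad m_+\le2\pi\sum_j\frac{J_1(k_j)^2}{k_j},\tag{S3}$$

where $\mathsf C(z)=\int_0^z\cos(\pi\tau^2/2)\,d\tau$ is the Fresnel integral and $J_1$ is the Bessel function.

**The first sum.** For $j=1,3,5,7,9$, the tabulated values of $\mathsf C(\sqrt j)$ are $0.77989$, $0.32106$, $0.64081$, $0.38039$, and $0.60572$ [15]. They contribute less than $0.6437$.

The later values alternate between minima below $0.5$ and maxima below $0.59$, starting with a minimum. Since $\sum_{j\ge11}j^{-2}<0.0499$, they contribute less than $\frac12(0.5^2+0.59^2)(0.0499)<0.0150$. Hence $m_-<1.07$.

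**The second sum.** For $j=1,3,5$, the values of $J_1(k_j)$ are $0.56682$, $-0.28166$, and $0.21126$. They contribute less than $0.2271$.

For $j\ge7$, Hankel's expansion with its remainder bounds [15] gives

$$J_1(k_j)^2\le\frac1{\pi k_j}\Big(1+\frac3{8k_j}+\frac{15}{128k_j^2}\Big)^2<\frac{1.08}{\pi k_j}.$$

These terms contribute less than $0.0116$. Hence $m_+<2\pi(0.2387)<1.50$.

**Special profiles.** Without a trench, $S=R=\sqrt X$, so both moments are below $1.07$.

For a flush vertical trench, $F(s)\ge2\sqrt{cs}$. Therefore $S\le NX$, where $N^2=\pi a^2/(8d\ell)$. The lemma gives

$$m_-\le\frac4\pi N^2\mathcal Q[X]=\frac{64N^2}{\pi^4}\sum_j\frac1{j^3}<0.692\,N^2.$$

**Tilted sidewalls.** At fixed $a$, the functions $\varphi_0$ and $g$ do not depend on $\alpha$.

Take the minimizer in the vertical strip, extend it by zero to $X>a$, and restrict it to the tilted strip. This is an allowed trial function with no more energy. So $\Lambda_o(\alpha)\le\Lambda_o(0)$.

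In the coordinates $Z=\xi+r(\sin\alpha-i\cos\alpha)$, the energy in the tilted strip is

$$\iint\frac{v_\xi^2-2\sin\alpha\,v_\xi v_r+v_r^2}{\cos\alpha}\,d\xi\,dr\ge\frac1T\iint(v_\xi^2+v_r^2)\,d\xi\,dr.$$

So $\Lambda_o(\alpha)\ge\Lambda_o(0)/T$. Tilting therefore does not increase $m_+$, and it multiplies $m_-$ by at most $T$. This completes the proof of Theorem 1. ∎

### S4. Proof of Theorem 2

Let $\sigma=1$ in $D$ and $\sigma=\rho$ in $O$. Define the flux function $\psi$ by $\psi_X=\sigma u_Y$ and $\psi_Y=-\sigma u_X$, with $\psi=0$ on the connected boundary that faces the vacuum.

Then $\nabla\cdot(\sigma^{-1}\nabla\psi)=0$, and $\psi$ has zero normal derivative on the metal. At infinity, $\psi=K\,\mathrm{Re}\sqrt Z+o(1)$ in $D$, because $s=Z+O(\ln|Z|)$. In $O$, $\psi\to0$. The maximum principle gives $u\ge0$ and $\psi\ge0$.

**Step 1: $u_X\le0$.** Since $\Gamma$ is parallel to the $X$ axis, $w=u_X$ obeys the same equation and interface conditions as $u$. It tends to zero at infinity. Its boundary signs are as follows.

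- Under the metal, $w=0$.
- On the metal sidewall, $\nabla u$ is a nonnegative multiple of $(-\cos\alpha,-\sin\alpha)$, so $w\le0$.
- On the exposed boundary, $\nabla\psi$ is a nonnegative multiple of the inward normal $\mathbf n$. Here $n_Y=\cos\pi\beta\ge0$ on $\Sigma$, and $n_Y=\sin\alpha\ge0$ on the oxide. So $w=-\psi_Y/\sigma\le0$.

The function $w$ may be unbounded at corners, where $w=O(r^{\nu-1})$ and $\nu$ is the least positive corner exponent [14]. We check that $\nu>1/2$ at each corner.

- At $Z=a$, the exponent equation is $\cot\nu\pi+\rho\cot\nu(\frac\pi2+\alpha)=0$. Its left side is positive for $0<\nu\le1/2$.
- At $Z=0$, the substrate angle is $\theta_1\le\pi$ and the oxide angle is $\theta_2\le\pi/2$. The equation is $\sin\nu\theta_1\cos\nu\theta_2+\rho\sin\nu\theta_2\cos\nu\theta_1=0$. Its left side is again positive for $0<\nu\le1/2$.
- At any other corner, $\nu=\pi/\theta$ with $\theta<2\pi$.

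Choose $q>0$ with $1-\nu<q<1/2$. Measure the polar angle $\vartheta$ from $\Gamma$ at the first two corners, and from the bisector at the others. Then $|\vartheta|\le\pi$, so $r^{-q}\cos q\vartheta$ is a positive solution that satisfies the interface conditions and dominates $w$ as $r\to0$.

Subtract a small multiple of this solution from $w$, apply the maximum principle in a small sector, and let the multiple tend to zero. This shows that the positive part of $w$ in the sector is bounded by its maximum on the outer arc. A positive supremum of $w$ would thus be attained at an interior point, contradicting the strong maximum principle. Hence $w\le0$.

**Step 2: $\psi_2>\psi_1$ on $\Gamma$.** The difference $\psi_2-\psi_1$ solves the flux equation on $D_1\cup\Gamma\cup O$. It tends to zero at infinity and has zero normal derivative on the metal. On the exposed boundary it equals $\psi_2\ge0$, and it is positive where $\Sigma_1$ lies inside $D_2$. The strong maximum principle gives the claim.

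**Step 3: comparison of energies.** The oxide energy is $E=\rho^{-1}\int_O|\nabla\psi|^2$. Green's identity on $O$ leaves only the contact term:

$$E_2-E_1=\frac1\rho\int_O\nabla(\psi_2-\psi_1)\cdot\nabla(\psi_2+\psi_1)=-\int_\Gamma(\psi_2-\psi_1)\,\partial_X(u_1+u_2)\,dX.$$

Steps 1 and 2 make this nonnegative. It is positive because, by Section S2, $u_1$ is not identically zero on $\Gamma$ while $u_1(a)=0$.

Finally, the substrate of the flush vertical trench of depth $d$ is contained in that of every admissible profile nowhere deeper than $d$. ∎

### S5. Proof of Theorem 3

Let $\mathcal E$ be the energy form of the full device with the oxide replaced by vacuum. Let $u_*$ be its minimizer at fixed mode voltage, and let $e=\nabla u_*$ in the oxide region.

For a vector field $f$ on that region, define $v_f$ by $\mathcal E(v_f,v)=\int_{\rm ox}f\cdot\nabla v$ for all allowed variations $v$. The operator $Gf=\nabla v_f|_{\rm ox}$ is bounded, self-adjoint, and nonnegative. Let $\mu$ be its spectral measure in the vector $e$.

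Put $k=\kappa-1$. The actual potential satisfies $\mathcal E(u-u_*,v)=-k\int_{\rm ox}\nabla u\cdot\nabla v$. Hence $\nabla u=(1+kG)^{-1}e$ in the oxide. Taking $v=u-u_*$ shows that the total energy is

$$W(\kappa)=W(1)+\int\frac{k\,d\mu(m)}{1+km}.$$

The potential of the metallized device is a trial function for every $\kappa$, so $W(\kappa)\le W_{\rm met}$. Letting $k\to\infty$ gives $\int d\mu/m\le W_{\rm met}-W(1)$. Since $(1+km)^2\ge4km$, the oxide energy satisfies

$$\kappa\int\frac{d\mu(m)}{(1+km)^2}\le\frac{\kappa}{4k}\,\big[W_{\rm met}-W(1)\big].$$

Dividing by $W(\kappa)$ gives Eq. (12). ∎
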